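\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\title{Smooth measures, removable sets\\ and changes of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth sets are preserved by $\mathcal C^1$ changes of variable. We show that the compact sets which carry a smooth measure, or a Zygmund measure, are not. They are preserved by all diffeomorphisms whose derivative has modulus of continuity $\omega$ if and only if $\int_0\omega(t)^2\,t^{-1}(\log 1/t)^{-1/2}\,dt<\infty$. The same condition governs the removable sets for analytic functions in the Zygmund class. In particular, removability for this class is not a bilipschitz invariant.
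\end{abstract}

\section{Introduction}

A measure whose density changes very slowly from one cube to the next can still live on a compact set of Lebesgue measure zero. We are interested in how such compact sets behave under a change of variable.

By a cube we mean a set $Q=\prod_{i=1}^n[a_i,a_i+l)$ in $\R^n$. Its sidelength is $l(Q)=l$ and its Lebesgue measure is $|Q|$. Its translates by $\pm l(Q)$ along a coordinate axis are said to be consecutive to $Q$. A finite positive Borel measure $\mu$ is a \emph{Zygmund measure} if
\begin{equation}\label{rho}
\rho_\mu(r)=\sup\left\{\frac{|\mu(Q)-\mu(Q')|}{|Q|}:\ Q,Q'\text{ consecutive},\ l(Q)\le r\right\}
\end{equation}
is bounded. It is \emph{smooth} if moreover $\rho_\mu(r)\to0$ as $r\to0$. A compact set $K$ \emph{carries} $\mu$ if $\mu\neq0$ and $\mu(\R^n\setminus K)=0$.

When $\mu$ is the restriction of Lebesgue measure to a set, this is the notion of smooth set of Hungerford (\cite{H}). Nicolau and Seco (\cite{NS}) proved that the boundary of a nontrivial smooth set in $\R^n$ has dimension $n$. They also proved that smooth sets are preserved by bilipschitz $\mathcal C^1$ mappings with uniformly continuous Jacobian. No rate of continuity is required there.

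Singular smooth measures were constructed by Piranian (\cite{P}) and Kahane (\cite{Kah}), and it is an old problem to understand which compact sets carry them. Makarov (\cite{M}) showed that a Zygmund measure on the line vanishes on the null sets of the Hausdorff measure with gauge $t\sqrt{\log(1/t)\log\log\log(1/t)}$. Kaufman (\cite{K2}) showed that Hausdorff measures cannot describe the carriers. Further conditions, in terms of porosity and of a capacity, are given in \cite{D1} and \cite{W}. The main goal of this paper is to determine exactly how regular a mapping has to be in order to preserve these sets.

A modulus of continuity will be a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The relevant condition is
\begin{equation}\label{cond}
\int_0^{1/2}\frac{\omega(t)^2}{t\sqrt{\log(1/t)}}\,dt<\infty .
\end{equation}
For a bilipschitz mapping $\phi$ of $\R^n$ onto itself we write $J\phi=|\det D\phi|$.

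\begin{theorem}\label{th1}
Assume that $\omega$ satisfies \eqref{cond}. Let $\phi:\R^n\to\R^n$ be a bilipschitz mapping whose Jacobian has a representative with $|J\phi(x)-J\phi(y)|\le C\omega(|x-y|)$. Then a compact set $K$ carries a Zygmund measure (respectively, a smooth measure) if and only if $\phi(K)$ does.
\end{theorem}

\begin{theorem}\label{th2}
Assume that $\omega$ does not satisfy \eqref{cond}, and let $n\ge1$. Then there exist a bilipschitz $\mathcal C^1$ diffeomorphism $\phi$ of $\R^n$ with $\|D\phi(x)-D\phi(y)\|\le C\omega(|x-y|)$ and a compact set $K$, such that $K$ carries a smooth measure and $\phi(K)$ carries no Zygmund measure.
\end{theorem}

Thus for $\omega(t)=(\log 1/t)^{-\beta}$ near the origin there is invariance exactly when $\beta>1/4$. The density of a Zygmund measure on $Q$ can be as large as $\log(1/l(Q))$, and transporting the measure by $\phi$ divides the density by the Jacobian. So the direct approach needs $\beta\ge1$, and in Theorem \ref{th1} a new measure has to be built. The exponent $1/4$ has the following origin. A Jacobian which oscillates by $\eps$ during $N$ dyadic generations can force us to give up a proportion of the mass of order $\eps^2\sqrt N$, and apart from a term of order $\eps$ it cannot do worse.

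These results have a counterpart in complex analysis. The Zygmund class $\Lambda_*$ consists of the bounded continuous functions on $\C$ such that $f(z+h)+f(z-h)-2f(z)=O(|h|)$ uniformly in $z$. The little Zygmund class $\lambda_*$ is defined with $o(|h|)$ instead. A compact set $K$ is \emph{removable} for a class if every function of the class which is analytic off $K$ is entire.

For the H\"older classes, the Lipschitz class and $BMO$, the removable sets are the null sets of a Hausdorff measure, by theorems of Dolzhenko (\cite{Do}), Uy (\cite{U}) and Kaufman (\cite{K1}). Hence they are preserved by bilipschitz mappings. For bounded functions and for continuous functions, bilipschitz invariance is a deep theorem of Tolsa (\cite{T}). The Zygmund classes, which lie between the H\"older classes and the Lipschitz class or $\mathcal C^1$, have been studied in \cite{CD}, \cite{D1} and \cite{D2}. They turn out to behave differently.

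\begin{theorem}\label{th3}
Let $n=2$.
\begin{description}
\item[(a)] Let $\omega$ and $\phi$ be as in Theorem \ref{th1}. Then a compact set $K$ is removable for $\Lambda_*$ (respectively, for $\lambda_*$) if and only if $\phi(K)$ is.
\item[(b)] If \eqref{cond} fails, then $K$ and $\phi$ in Theorem \ref{th2} can be chosen so that $K$ is not removable for $\lambda_*$ and $\phi(K)$ is removable for $\Lambda_*$.
\end{description}
\end{theorem}

\begin{corollary}
No condition which is invariant under $\mathcal C^1$ diffeomorphisms can characterize the compact sets which carry a Zygmund measure, those which carry a smooth measure, or the removable sets for $\Lambda_*$ or $\lambda_*$.
\end{corollary}

Theorem \ref{th1} is proved in Section 2. A dyadic version is obtained from an explicit submartingale, in the spirit of the Bellman function method. We then average over translated grids. This device is due to Garnett and Jones (\cite{GJ}) and was adapted to the Zygmund class by Nicolau and Soler i Gibert (\cite{NSo}). Theorem \ref{th2} is proved in Section 3. The set comes from Kahane's random walk, and the mapping is designed so that any Zygmund measure on its image would behave like a walk with negative drift. Section 4 contains the proof of Theorem \ref{th3}.

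\section{Proof of Theorem \ref{th1}}

\subsection{Preliminary results}

To treat measures and analytic functions at the same time, we use the following notion. A \emph{Zygmund charge} is a real function $T$ on cubes such that:
\begin{itemize}
\item $T(Q)$ is the sum of the values of $T$ on the $2^n$ dyadic children of $Q$;
\item $t\mapsto T(Q+t)$ is continuous for every $Q$;
\item the function $\rho_T$, defined as in \eqref{rho}, is bounded.
\end{itemize}
The charge is smooth if $\rho_T(r)\to0$ as $r\to0$. A compact set $K$ carries $T$ if $T\not\equiv0$ and $T(Q)=0$ whenever $\overline Q\cap K=\emptyset$.

Two children of $Q$ are joined by at most $n$ steps between consecutive cubes. Hence, for any child $Q'$ of $Q$,
\begin{equation}\label{child}
\left|\frac{T(Q')}{|Q'|}-\frac{T(Q)}{|Q|}\right|\le n\rho_T(l(Q)).
\end{equation}
The same argument shows that a Zygmund measure satisfies $\mu(Q)\le C|Q|\log(2+1/l(Q))$. So it vanishes on hyperplanes, and it is a Zygmund charge.

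Fix a cube $Q_0$ and a finite measure $\lambda$ which is positive on all its dyadic subcubes. Given a function $U$ on these subcubes, let $U_k$ be the step function defined by its values on the cubes of generation $k$. Put
\[
\overline U(Q)=\sum_{Q'}\frac{\lambda(Q')}{\lambda(Q)}\,U(Q'),\qquad
\osc_QU=\max_{Q',Q''}|U(Q')-U(Q'')|,
\]
where $Q'$ and $Q''$ run over the children of $Q$. We say that $U$ is a $\lambda$-martingale if $U=\overline U$, and a $\lambda$-submartingale if $U\le\overline U$.

\begin{lemma}\label{lem1}
Let $U\ge0$ be a $\lambda$-submartingale. Then there is a $\lambda$-martingale $S$ such that $0\le S\le U$, $S(Q_0)=U(Q_0)$, and $|S(Q')-S(Q)|\le\osc_QU$ for any child $Q'$ of any $Q$.
\end{lemma}

\begin{proof}
Put $S(Q_0)=U(Q_0)$ and $S(Q')=S(Q)U(Q')/\overline U(Q)$, with $S(Q')=0$ if $\overline U(Q)=0$. By induction $S(Q)\le U(Q)\le\overline U(Q)$. So $S$ is a martingale and $|S(Q')-S(Q)|\le|U(Q')-\overline U(Q)|$.
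\end{proof}

The next lemma is the main estimate. It is important that $\theta$ depends neither on $\sigma$ nor on the size of $M$.

\begin{lemma}\label{lem2}
Let $\eps,\sigma>0$ and $H\ge1$ be such that $\theta=100(\eps+\eps^2H)\le1/2$. Let $M\ge0$ and $Y$ be defined on the generations $0,\dots,N$, where $N\le H^2$. Assume that
\begin{description}
\item[(a)] $Y$ is a $\lambda$-martingale and $|Y-1|\le\eps$;
\item[(b)] $MY$ is a $\lambda$-submartingale and $|M_{k+1}-M_k|\le\sigma$ for $k<N$.
\end{description}
Then there is a $\lambda$-submartingale $U$ on these generations such that $(1-\theta)M\le U\le M$ and $\osc_QU\le5\sigma$ for every $Q$ of generation less than $N$.
\end{lemma}

\begin{proof}
Dividing $M$ by $\sigma$, we may take $\sigma=1$. Write $\kappa=\eps^2H$, so that $\eps,\kappa\le1/200$. Define
\[
V_k=M_k-60\eps^2H^2\left(1-e^{-M_k/H}\right)+\frac{4\eps^2kM_k}{H}+\frac{(Y_k-1)^2}{\eps^2}-1 .
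\]
Since $0\le1-e^{-x}\le x$ for $x\ge0$ and $k\le H^2$, we have
\begin{equation}\label{Vbounds}
(1-60\kappa)M-1\le V\le(1+4\kappa)M .
\end{equation}
The sum of the first three terms of $V_k$ is a function of $M_k$ with derivative in $[0,2]$. The sum of the last two lies in $[-1,0]$. Therefore $\osc_QV\le5$.

We check that $V$ is a submartingale. Let $\E_k$ be the conditional expectation, with respect to $\lambda$, on generation $k$. Put $a=M_{k+1}-M_k$ and $b=Y_{k+1}-Y_k$. The hypotheses give $\E_kb=0$ and $Y_k\E_ka+\E_k(ab)\ge0$. Hence
\[
\E_ka\ge-2\,\E_k|ab| .
\]
The second derivative of $H^2e^{-x/H}$ is positive, and it is at least $e^{-2}$ for $x\le2H$. Since $|a|\le1\le H$ and $30e^{-2}>4$, Taylor's formula gives
\[
V_{k+1}-V_k\ge\gamma a+4\eps^2a^2\1_{\{M_k\le H\}}+\frac{4\eps^2M_k}{H}+\frac{2(Y_k-1)b+b^2}{\eps^2}.
\]
Here $\gamma=1-60\kappa e^{-M_k/H}+4\eps^2(k+1)/H$ lies in $[0,2]$ and is constant on the cubes of generation $k$. The second and third terms add up to at least $4\eps^2a^2$. Consequently
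\[
\E_k(V_{k+1}-V_k)\ge\E_k\left(-4|ab|+4\eps^2a^2+\frac{b^2}{\eps^2}\right)=\E_k\left(2\eps|a|-\frac{|b|}{\eps}\right)^2\ge0 .
\]

The lower bound in \eqref{Vbounds} is of no use when $M$ is small, and there we rely on $MY$. Let
\[
U=\max\left\{(1-4\kappa)V,\ (1-64\kappa-2\eps)MY\right\}.
\]
This is a submartingale, and $(1-\theta)M\le U\le M$ by \eqref{Vbounds} and (a). Where $M\ge1/\eps$, the first term is at least $(1-64\kappa-\eps)M$, so it gives the maximum. Thus $\osc_QU\le5$ if $M(Q)\ge1+1/\eps$. Otherwise $M\le2+1/\eps$ on the children of $Q$, and
\[
\osc_Q(MY)\le2(1+\eps)+2\eps(2+1/\eps)\le5 .
\]
So $\osc_QU\le5$ in this case too.
\end{proof}

\subsection{The dyadic case}

For the rest of this section $\omega$ and $\phi$ are as in Theorem \ref{th1}, and
\[
\lambda(E)=|\phi(E)|=\int_EJ\phi .
\]

\begin{proposition}\label{prop1}
Let $T$ be a Zygmund charge and put $M(Q)=|T(Q)|/|Q|$. There exist $r_0>0$ and a bounded sequence $\{s_k\}_{k\ge1}$, which tends to $0$ if $T$ is smooth, with the following property. On the dyadic subcubes of any cube $Q_0$ with $l(Q_0)\le r_0$ there is a $\lambda$-martingale $S$ such that
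\[
0\le S\le M,\qquad S(Q_0)\ge M(Q_0)/2,\qquad|S_k-S_{k-1}|\le s_k .
\]
The martingale associated with $Q_0+t$ is a Borel function of $t$.
\end{proposition}

\begin{proof}
Since $J\phi$ is bounded above and below, there is a constant $A$ such that
\begin{equation}\label{Y}
\left|\frac{|Q|}{\lambda(Q)}\,\frac{\lambda(P)}{|P|}-1\right|\le A\,\omega(l(P))
\end{equation}
for any cubes $Q\subset P$. Let $\tau_m$ be the least integer $k\ge0$ with $A\omega(2^{-k})\le2^{-m}$. Condition \eqref{cond} is equivalent to $\sum\omega(2^{-k})^2/\sqrt k<\infty$. Hence
\[
\sum_{m\ge1}4^{-m}\sqrt{\tau_m}\le\sum_{k\ge1}\frac1{\sqrt k}\sum_{m:\,\tau_m\ge k}4^{-m}\le\frac{4A^2}3\sum_{k\ge1}\frac{\omega(2^{1-k})^2}{\sqrt k}<\infty .
\]
Put $t_m=\tau_m+m$ and $\theta_m=100\left(2^{-m}+4^{-m}\sqrt{t_{m+1}}\right)$. Then $\sum\theta_m<\infty$. Fix $m_0$ with $\sum_{m\ge m_0}\theta_m\le1/2$ and take $r_0=2^{-t_{m_0}}$. For $m\ge m_0$ write
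\[
k_m=t_m-t_{m_0},\qquad c_m=\prod_{i\ge m}(1-\theta_i)\ge1/2,\qquad\sigma_m=n\rho_T(2^{-t_m})+2^{-m}.
\]

Let $P$ be a dyadic subcube of $Q_0$ of generation $k_m$, so that $l(P)\le2^{-t_m}$. For $Q\subset P$ define $Y(Q)=|Q|\lambda(P)/(\lambda(Q)|P|)$. This is a $\lambda$-martingale. The product $MY$ is a constant multiple of $|T(Q)|/\lambda(Q)$, which is a $\lambda$-submartingale. By \eqref{child} and \eqref{Y}, Lemma \ref{lem2} applies in $P$, down to generation $k_{m+1}$, with $\eps=2^{-m}$, $\sigma=\sigma_m$ and $H=\sqrt{t_{m+1}}$. Let $U^P$ be the resulting submartingale.

Define $U(Q_0)=c_{m_0}M(Q_0)$. If $Q\subset P$ has generation $k$ with $k_m<k\le k_{m+1}$, define $U(Q)=c_{m+1}U^P(Q)$. At a cube $P$ of generation $k_m$ we have
\[
U(P)\le c_mM(P)=c_{m+1}(1-\theta_m)M(P)\le c_{m+1}U^P(P)\le\overline U(P).
\]
So $U$ is a submartingale on all generations and $0\le U\le M$. Lemma \ref{lem1} now gives $S$, with $s_k=5\sigma_m$ for $k_m<k\le k_{m+1}$. Each value of $S$ is given by explicit formulas in finitely many values of $T$ and $\lambda$, and the last assertion follows.
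\end{proof}

\subsection{Averaging and Proof of Theorem \ref{th1}}

\begin{proposition}\label{prop2}
If a compact set $K$ carries a Zygmund charge $T$, then $\phi(K)$ carries a Zygmund measure. If $T$ is smooth, the measure can be taken smooth.
\end{proposition}

\begin{proof}
Subdividing a cube on which $T$ does not vanish, we find $Q_0$ with $l(Q_0)\le r_0$ and $T(Q_0)\ne0$. By continuity there is a small closed cube $B$ such that $T(Q_0+t)\neq0$ for all $t\in B$. The constants below may depend on $T$, $\phi$, $Q_0$ and $B$.

Let $S^t$ be the martingale given by Proposition \ref{prop1} for $Q_0+t$, extended by zero outside this cube. Let $\mathcal D^t_k$ be the tiling of $\R^n$ which extends its $k$-th generation. Put $d^t_0=S^t_0$, $d^t_k=S^t_k-S^t_{k-1}$ and $s_0=\sup_{t\in B}\|S^t_0\|_\infty$. Consider the positive measures
\[
\nu_N(E)=\frac1{|B|}\int_B\int_{\phi^{-1}(E)}S^t_N\,d\lambda\,dt .
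\]
Their total mass is positive and does not depend on $N$. Since $S^t\le M$, the measure $\nu_N$ is concentrated within distance $C2^{-N}$ of $\phi(K)$. So a subsequence converges weakly to a measure $\nu$ carried by $\phi(K)$.

We have $S^t_k\le C(k+1)$. By the martingale property, $\nu_N(R)\le C(k+1)2^{-kn}$ for any cube $R$ of sidelength $2^{-k}$ and any $N\ge k$. Hence $\nu$ vanishes on hyperplanes, and $\nu_N(R)\to\nu(R)$ along the subsequence for every cube $R$.

Let $R,R'$ be consecutive cubes of sidelength $h$, where $2^{-q-1}<h\le2^{-q}$ and $q\ge0$. Put $\psi=\1_{\phi^{-1}(R)}-\1_{\phi^{-1}(R')}$. Then $\int\psi\,d\lambda=0$ and $\int|\psi|\,d\lambda=2h^n$. We estimate $\int\psi\,d^t_k\,d\lambda$ in two ways.

Suppose $k\le q$. The integral vanishes if $\phi^{-1}(R\cup R')$ lies in a single cube of $\mathcal D^t_k$. This set has diameter at most $Ch$, so the proportion of $t\in B$ for which this fails is at most $Ch2^k$. For such $t$ the integral is bounded by $2s_kh^n$.

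Suppose $k>q$. The function $d^t_k$ has $\lambda$-mean zero on each $P\in\mathcal D^t_{k-1}$. So $P$ contributes only if $\psi$ is not constant on $P$, and then $\phi(P)$ meets $\partial R\cup\partial R'$. The union of these cubes has $\lambda$-measure at most $Ch^{n-1}2^{-k}$. Hence the integral is bounded by $Cs_kh^{n-1}2^{-k}$.

Averaging in $t$, summing in $k$ and letting $N\to\infty$, we obtain
\[
|\nu(R)-\nu(R')|\le C|R|\sum_{k\ge0}2^{-|k-q|}s_k .
\]
The sum is bounded in $q$, and it tends to $0$ as $q\to\infty$ if $s_k\to0$. For $h>1$ the Zygmund condition is trivial because $\nu$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
One implication is contained in Proposition \ref{prop2}. We have $J\phi^{-1}=1/(J\phi\circ\phi^{-1})$, and $\omega(Ct)\le C\omega(t)$ for $C\ge1$. So $\phi^{-1}$ satisfies the same hypotheses as $\phi$, which gives the other implication.
\end{proof}

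\section{Proof of Theorem \ref{th2}}

In this section \eqref{cond} fails. We work on the line until the last step.

\subsection{Preliminary results}

A continuous function $F:\R\to\R$ is a Zygmund function if
\[
\|F\|_*=\sup_{x\in\R,\ h>0}|F(x+h)+F(x-h)-2F(x)|/h<\infty .
\]
Write $\Delta F(I)=F(b)-F(a)$ when $I$ has endpoints $a<b$. By induction on the dyadic points of $I$, the function $F$ differs on $I$ from its chord by at most $\|F\|_*|I|$. Hence
\begin{equation}\label{slope}
\left|\frac{\Delta F(I')}{|I'|}-\frac{\Delta F(I)}{|I|}\right|\le24\|F\|_*\qquad\text{if }I'\subset I\text{ and }|I'|\ge|I|/12 .
\end{equation}
Iterating \eqref{slope}, one sees that the functions with $\|F\|_*\le1$ which vanish on $(-\infty,0]$ are uniformly bounded and equicontinuous on $[0,1]$.

We use the $4$-adic intervals, those of generation $k$ having length $4^{-k}$. Let $\xi_k$ take the values $-1,+1,+1,-1$, from left to right, on the four children of each interval of generation $k-1$. On $[0,1)$ the $\xi_k$ are independent fair signs.

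The following construction is Kahane's (\cite{Kah}). Let $1\ge\sigma_1\ge\sigma_2\ge\dots$ be integer powers of $2$. Put $M_0=\1_{[0,1)}$ and
\begin{equation}\label{kahane}
M_k=(M_{k-1}+\sigma_k\xi_k)\,\1_{\{M_{k-1}>0\}} .
\end{equation}
Since $M_{k-1}$ is a multiple of $\sigma_k$, this is a nonnegative martingale. The measures $M_k\,dx$ converge weakly to a probability measure $\mu$. It is carried by $E=\bigcap E_k$, where $E_k$ is the closure of $\{M_k>0\}$. We include the proof of its smoothness.

\begin{lemma}\label{lem3}
If $\sigma_k\to0$ and $\sum\sigma_k=\infty$, then $\mu$ is smooth.
\end{lemma}

\begin{proof}
Let $\delta_k$ be the largest jump of $M_k$. If a $4$-adic point first appears at generation $j\ge1$, the jump of $M_j$ there is at most $2\sigma_j$. At each later generation $k$, the values on both sides of the point are transformed by $y\mapsto\max(y-\sigma_k,0)$. So the jump does not increase, and it eventually vanishes. The same happens at the points $0$ and $1$. Hence $\delta_k\to0$.

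Let $I,I'$ be consecutive intervals of length $h$, with $4^{-q-1}<h\le4^{-q}$, and put $\psi=\1_I-\1_{I'}$. Then $|\int\psi M_q|\le2\delta_qh$. For $k>q$, at most three intervals of generation $k-1$ contribute to $\int\psi(M_k-M_{k-1})$, and this integral is at most $3\sigma_k4^{1-k}$ in modulus. Thus $|\mu(I)-\mu(I')|\le C(\delta_q+\sigma_{q+1})h$.
\end{proof}

Next we choose the parameters of the mapping.

\begin{lemma}\label{lem4}
There are integers $4\le\ell_m\le L_m$ and numbers $0<\eps_m\le1/16$, for $m\ge1$, such that
\begin{description}
\item[(a)] $L_{m+1}\ge4L_m$, \ $\eps_{m+1}\le\eps_m/2$ \ and \ $L_m^{-1/2}\le\eps_m\le\omega(4^{-2L_m})$;
\item[(b)] $\eps_m\sqrt{\ell_m}\to\infty$ \ and \ $\ell_m/L_m\to0$;
\item[(c)] $\sum\eps_m\sqrt{L_m/\ell_m}=\infty$.
\end{description}
\end{lemma}

\begin{proof}
Let $a_j=\omega(4^{-2\cdot4^j})$, which decreases to $0$. The divergence of $\sum\omega(2^{-k})^2/\sqrt k$ gives $\sum2^ja_j^2=\infty$. For each integer $p$ such that some $a_j$ lies in $(2^{-p},2^{1-p}]$, take the largest such $j$ and form the pair $(L,\eps)=(4^j,2^{-p})$. The indices belonging to this $p$ contribute at most $8\eps^2\sqrt L$ to the last series. So $\sum\eps^2\sqrt L=\infty$, the sum being over all pairs.

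This remains true if we discard the pairs with $\eps^2\sqrt L<L^{-1/4}$. List the remaining ones as $(L_m,\eps_m)$, with $L_m$ increasing. Then (a) holds and $\eps_m^2\ge L_m^{-3/4}$. Put
\[
b_m=\min\Big\{L_m^{1/16},\ \sum_{i\le m}\eps_i^2\sqrt{L_i}\Big\},\qquad\ell_m=\lceil b_m^2/\eps_m^2\rceil .
\]
Then $b_m\to\infty$ and $\ell_m\le L_m^{7/8}+1$, which gives (b). By the Abel--Dini theorem $\sum\eps_m^2\sqrt{L_m}/b_m=\infty$, which gives (c). Finally we drop finitely many initial terms.
\end{proof}

\subsection{Construction of the mapping}

Stage $m$ of the construction takes place between the generations $L_m$ and $2L_m$. Its \emph{checkpoints} are the generations $L_m+i\ell_m$, for $0\le i\le\lfloor L_m/\ell_m\rfloor$. Two successive checkpoints $k$ and $k+\ell_m$ bound a \emph{period} $\pi$. We write $k_\pi=k$, $\ell_\pi=\ell_m$, $\eps_\pi=\eps_m$ and
\[
X_\pi=\operatorname{sign}(\xi_{k+1}+\dots+\xi_{k+\ell_m}),\qquad\operatorname{sign}0=0 .
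\]

All intervals of generation $L_m$ in $[0,1)$ are declared \emph{active}. Let $Q$ be an active interval of generation $k_\pi$. A descendant $I$ of $Q$ of generation $k_\pi+\ell_\pi$ is active if it is the first or the second child of its parent. In that case, let $I^*$ be the fourth or the third child, respectively, and let $X(I)$ be the value of $X_\pi$ on $I$. The intervals $I$ and $I^*$ together tile $Q$. Moreover, each sequence of $\ell_\pi$ signs occurs on the same number of the active descendants $I$.

Let $\beta_{I^*}$ be the tent function of height $2$ on $I^*$, which vanishes off $I^*$ and has mean $1$ on it. Define
\[
u_m=-2\eps_m\sum X(I)\,\beta_{I^*},
\]
where the sum is over the active intervals $I$ of stage $m$ of generation greater than $L_m$. The intervals $I^*$ in this sum are pairwise disjoint. So $|u_m|\le4\eps_m$, and $u_m$ has Lipschitz constant at most $8\eps_m4^{2L_m}$. Since $X_\pi$ is an odd function of the signs, $u_m$ has mean zero on every active interval of stage $m$. Hence it has mean zero on every $4$-adic interval of generation at most $L_m$. Put
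\[
J=1+\sum_{m\ge1}u_m,\qquad\varphi(x)=\int_0^xJ .
\]
Then $J$ is continuous and $1/2\le J\le3/2$. Thus $\varphi$ is a bilipschitz $\mathcal C^1$ diffeomorphism, and it is the identity off $[0,1]$. We denote by $J_I=|\varphi(I)|/|I|$ the mean of $J$ on $I$.

\begin{lemma}\label{lem5}
\begin{description}
\item[(a)] $|J(x)-J(y)|\le25\,\omega(|x-y|)$ for all $x,y\in\R$.
\item[(b)] Let $\pi$ be a period of stage $m$. Let $I\subset Q$ be active intervals of generations $k_\pi+\ell_\pi$ and $k_\pi$. Then
\[
|J_I-J_Q|\le2^{-L_m},\qquad|J_{I^*}-J_I+2\eps_mX(I)|\le2^{-L_m}.
\]
\end{description}
\end{lemma}

\begin{proof}
Let $g_m=1+\sum_{i<m}u_i$. Since $8\sum\eps_i\le1$ and $2L_{m-1}\le L_m/2$, the Lipschitz constant of $g_m$ is at most $2^{L_m}$. So $g_m$ oscillates by at most $2^{-L_m}$ on $Q$. The functions $u_i$ with $i>m$ have mean zero on $Q$, $I$ and $I^*$. The means of $u_m$ on these intervals are $0$, $0$ and $-2\eps_mX(I)$. This proves (b).

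To prove (a), let $\delta=|x-y|>0$ and $r_m=4^{-2L_m}$. Let $p$ be the first index with $r_p\le\delta$. The terms with $m\ge p$ contribute at most $16\eps_p\le16\,\omega(\delta)$. If $p=1$, then $g_p$ is constant. If $p>1$, then by Lemma \ref{lem4}(a) and concavity the Lipschitz constant of $g_p$ is at most
\[
2^{L_{p-1}}+\frac{8\eps_{p-1}}{r_{p-1}}\le\frac{9\eps_{p-1}}{r_{p-1}}\le\frac{9\,\omega(r_{p-1})}{r_{p-1}}\le\frac{9\,\omega(\delta)}{\delta}.\qedhere
\]
\end{proof}

\subsection{A random walk with drift}

Let $\Pb$ be the law of the independent fair signs $\xi_k$. We define a second law $\widetilde\Pb$ as follows. The block of signs in each period $\pi$ has density $1-\eps_\pi X_\pi/2$ with respect to $\Pb$. The signs outside the periods are fair. All these blocks and signs are independent.

We shall use Harris' inequality (\cite{Ha}). It says that if $f$ and $g$ are functions of finitely many signs, both nondecreasing in each sign, then $\E(fg)\ge\E f\,\E g$. Consider the walk with steps $\xi_k$, started at a nonnegative integer and absorbed at $0$. Its position at a given time is a nondecreasing function of the starting point and of each sign. The function $X_\pi$ is also nondecreasing, and $\E X_\pi=0$.

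\begin{lemma}\label{lem6}
Fix $m$ and an integer $x\ge1$. Let $Z_k$, $k\ge L_m$, be the absorbed walk with $Z_{L_m}=x$. Put $\eta_m=\sup_{i\ge m}(\eps_i\sqrt{\ell_i})^{-1}$. Then
\begin{description}
\item[(a)] $\sum_\pi\widetilde\Pb(Z_{k_\pi}>0)\le C(1+\eta_mx)$, where the sum is over the periods of the stages $i\ge m$ and $C$ is an absolute constant;
\item[(b)] $\widetilde\E Z_{L_p}\to0$ as $p\to\infty$.
\end{description}
\end{lemma}

\begin{proof}
Consider one period, and drop the index $\pi$. Let $y$ and $Z$ be the positions of the walk at its beginning and at its end. Let $W$ be the sum of its $\ell$ signs. Given $y$, we have
\[
\widetilde\E Z=y-\frac\eps2\,\E(ZX),
\]
and $\E(ZX)\ge0$ by Harris' inequality.

Suppose $y\ge2\sqrt\ell$. By Kolmogorov's inequality, the $\Pb$-probability of absorption within the period is at most $1/4$. Conditioning on the time of absorption, we get $\E|Z-y-W|\le\sqrt\ell/4$. Also $\E W^4\le3\ell^2$, so $\E|W|\ge\sqrt{\ell/3}$ by H\"older's inequality. Therefore
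\[
\E(ZX)\ge\E|W|-\sqrt\ell/4\ge\sqrt\ell/4 .
\]
Outside the periods the walk is a martingale. Since it is nonnegative, adding up the losses of expectation gives
\begin{equation}\label{loss}
\sum_\pi\eps_\pi\sqrt{\ell_\pi}\ \widetilde\Pb\left(Z_{k_\pi}\ge2\sqrt{\ell_\pi}\right)\le8x .
\end{equation}

Suppose now $0<y<2\sqrt\ell$. The $\widetilde\Pb$-probability of absorption within the period is at least $\frac12\Pb(W\le-2\sqrt\ell)$. By the central limit theorem, this is at least an absolute constant $c>0$ for all $\ell\ge4$. The walk is absorbed only once, so
\[
\sum_\pi\widetilde\Pb\left(0<Z_{k_\pi}<2\sqrt{\ell_\pi}\right)\le1/c .
\]
Together with \eqref{loss}, this proves (a).

We turn to (b). Along the checkpoints, $\widetilde\E Z_k$ is nonincreasing. Assume that its limit $\alpha$ is positive. Let $\pi$ be a period of a stage $i>m$ and put $k=k_\pi$, so that $L_i/2\le k-L_m\le2L_i$. The density of $\widetilde\Pb$ on the first $k$ signs is a nonincreasing function of each sign. By Harris' inequality and the reflection principle,
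\[
\widetilde\Pb(Z_k>0)\le\Pb(Z_k>0)\le\frac{C_x}{\sqrt{L_i}},
\]
\[
\widetilde\E Z_k^2\le\E Z_k^2=x^2+\sum_{L_m\le j<k}\Pb(Z_j>0)\le C_x\sqrt{L_i}.
\]
By the first estimate, the event $\{Z_k<2\sqrt{\ell_i}\}$ contributes at most $2C_x\sqrt{\ell_i/L_i}$ to $\widetilde\E Z_k$. This is less than $\alpha/2$ when $i$ is large. The second estimate and the Cauchy--Schwarz inequality then give
\[
\widetilde\Pb\left(Z_k\ge2\sqrt{\ell_i}\right)\ge\frac{\alpha^2}{4C_x\sqrt{L_i}} .
\]
Stage $i$ has at least $L_i/(2\ell_i)$ periods. So \eqref{loss} implies $\sum\eps_i\sqrt{L_i/\ell_i}<\infty$, which contradicts Lemma \ref{lem4}(c).
\end{proof}

\subsection{Rigidity and Proof of Theorem \ref{th2}}

Let $I_0\subset[0,1)$ be a $4$-adic interval and let $x_0\ge1$ be an integer. For a $4$-adic interval $I\subset I_0$, let $M(I)$ be the value on $I$ of the absorbed walk with steps $\xi_k$ which starts at $M(I_0)=x_0$.

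\begin{proposition}\label{prop3}
Let $F$ be a Zygmund function which is constant on $\varphi(I)$ whenever $M(I)=0$. Then $F$ is constant on $\varphi(I_0)$.
\end{proposition}

\begin{proof}
We may assume $\|F\|_*\le1/24$. For $4$-adic intervals $I\subset I_0$ put
\[
D(I)=\frac{\Delta F(\varphi(I))}{|\varphi(I)|},\qquad d(I)=\frac{\Delta F(\varphi(I))}{|I|}=J_ID(I).
\]
Then $d$ is a martingale with respect to Lebesgue measure. By \eqref{slope}, $D$ changes by at most $1$ from an interval to any of its children. Passing $M(I)$ times to the first child, we reach an interval where $M$ and $D$ vanish. Hence
\begin{equation}\label{cap}
|D(I)|\le M(I),\qquad|d(I)|\le2M(I).
\end{equation}

We only consider stages $m$ such that $L_m$ exceeds the generation of $I_0$. Let $\pi$ be a period of stage $m$ and write $k=k_\pi$, $\ell=\ell_m$. Let $Q\subset I_0$ be an active interval of generation $k$, and let $I\subset Q$ be active of generation $k+\ell$. We have $|D(I^*)-D(I)|\le2$ and $|D(I)|\le x_0+2L_m$. Lemma \ref{lem5}(b) gives
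\[
d(I^*)-d(I)=D(I)(J_{I^*}-J_I)+O(1)=-\frac{2\eps_m}{J_Q}X(I)\,d(I)+O(1),
\]
where the bounds depend only on $x_0$. Now $d(Q)$ is the mean of $(d(I)+d(I^*))/2$ over these active intervals $I$. Put $\tau=\eps_m/J_Q$, so that $\eps_m/2\le\tau\le1/8$. We obtain
\begin{equation}\label{tilt}
|d(Q)|\le\operatorname*{mean}_I\ |d(I)|\,(1-\tau X(I))+C_1,
\end{equation}
with $C_1$ depending only on $x_0$.

For a checkpoint $k$ and an integer $x\ge0$, let $w_k(x)$ be the maximum of $|d(I)|$ over the active intervals $I\subset I_0$ of generation $k$ with $M(I)\le x$. If there are none, put $w_k(x)=0$. The function $w_k$ is nondecreasing, and $w_k(x)\le2x$ by \eqref{cap}.

Suppose that $M(Q)\le x$ in \eqref{tilt}. Let $Z$ be the position at the end of the period of the absorbed walk which starts it at $x$. Then $M(I)\le Z$ on $I$, so the mean in \eqref{tilt} is at most $\E\left[w_{k+\ell}(Z)(1-\tau X_\pi)\right]$. By Harris' inequality $\E\left[w_{k+\ell}(Z)X_\pi\right]\ge0$. Hence we may replace $\tau$ by the smaller number $\eps_m/2$. Since $w_k(0)=0$, this yields
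\[
w_k(x)\le\widetilde\E\left[w_{k+\ell}(Z_{k+\ell})\mid Z_k=x\right]+C_1\1_{\{x>0\}} .
\]
If instead $k$ is the last checkpoint of stage $m$, we use that $d$ is a martingale and that all intervals of generation $L_{m+1}$ are active. This yields
\[
w_k(x)\le\widetilde\E\left[w_{L_{m+1}}(Z_{L_{m+1}})\mid Z_k=x\right].
\]
Iterate these two inequalities from generation $L_m$ to generation $L_p$. With the notation of Lemma \ref{lem6}, for $x\ge1$ we get
\[
w_{L_m}(x)\le2\,\widetilde\E Z_{L_p}+C_1\sum_\pi\widetilde\Pb(Z_{k_\pi}>0).
\]
Letting $p\to\infty$, that lemma gives $w_{L_m}(x)\le C(1+\eta_mx)$, with $C$ independent of $m$ and $x$.

Finally we sum over all intervals $Q\subset I_0$ of generation $L_m$. Since $M$ is a martingale and $d(Q)=0$ when $M(Q)=0$,
\[
\sum_Q|\Delta F(\varphi(Q))|=\sum_Q|d(Q)||Q|\le C\sum_{M(Q)>0}|Q|+C\eta_mx_0|I_0| .
\]
The right side tends to $0$ as $m\to\infty$, because the fair walk is almost surely absorbed and $\eta_m\to0$. So $\Delta F(\varphi(I))=0$ for every $4$-adic interval $I\subset I_0$, and $F$ is constant on $\varphi(I_0)$.
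\end{proof}

Taking $\sigma_k\equiv1$ in \eqref{kahane}, we see that $\varphi$ maps the corresponding set of Kahane onto a set which carries no Zygmund measure. To obtain a smooth measure, we let the steps decrease slowly.

\begin{proposition}\label{prop4}
There is a compact set $E\subset[0,1]$ which carries a smooth measure and such that every Zygmund function which is locally constant off $\varphi(E)$ is constant.
\end{proposition}

\begin{proof}
We choose integers $0=N_0<N_1<\dots$ and take $\sigma_k=2^{-s}$ for $N_s<k\le N_{s+1}$ in \eqref{kahane}. Assume that $N_0,\dots,N_s$ have been chosen. Let $E^s=\bigcap_NE^s_N$ be the set which would result from keeping $\sigma_k=2^{-s}$ for all $k>N_s$. Apply Proposition \ref{prop3} to the walk $2^sM_k$, in each interval of generation $N_s$ where $M_{N_s}>0$. It shows that any Zygmund function which is locally constant off $\varphi(E^s)$ is constant.

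We claim that the following holds for all large $N$: if $\|F\|_*\le1$, $F(0)=0$ and $F$ is locally constant off $\varphi(E^s_N)$, then $\|F\|_\infty\le2^{-s}$. Suppose not. The counterexamples vanish on $(-\infty,0]$ and are constant on $[1,\infty)$. So a subsequence converges uniformly to a Zygmund function $F$ with $F(0)=0$ and $\|F\|_\infty\ge2^{-s}$. The sets $E^s_N$ decrease with $N$, so $F$ is locally constant off $\varphi(E^s)$. This is a contradiction.

Take $N_{s+1}\ge N_s+2^s$ so large that the claim holds for $N=N_{s+1}$. Then $\sigma_k\to0$ and $\sum\sigma_k=\infty$. By Lemma \ref{lem3}, the resulting set $E$ carries a smooth measure. Since $E\subset E^s_{N_{s+1}}$ for every $s$, the claims give the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $E$ be as in Proposition \ref{prop4} and let $\mu$ be its smooth measure. Put
\[
K=E\times[0,1]^{n-1},\qquad\phi(x_1,x')=(\varphi(x_1),x').
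\]
The mapping $\phi$ has the required regularity by Lemma \ref{lem5}(a).

Let $\chi\ge0$ be a nonzero Lipschitz function supported in $[0,1]^{n-1}$. We check that the measure $\mu\times\chi\,dx'$, which is carried by $K$, is smooth. Consider consecutive cubes of sidelength $h$. If they are consecutive in the first direction, their masses differ by $O(\rho_\mu(h)h^n)$. In any other direction they differ by $O(\mu(I)h^n)$, where $I$ is an interval of length $h$. Both quantities are $o(h^n)$ uniformly.

Suppose that $\phi(K)=\varphi(E)\times[0,1]^{n-1}$ carries a Zygmund measure $\nu$. For $h\le1$, the set $[0,1]^{n-1}$ is covered by $O(h^{1-n})$ disjoint cubes of sidelength $h$. Hence the projection of $\nu$ onto the first axis is a Zygmund measure carried by $\varphi(E)$. Its distribution function is a nonconstant Zygmund function which is locally constant off $\varphi(E)$. This contradicts Proposition \ref{prop4}.
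\end{proof}

\section{Removable sets}

The link between Zygmund measures and removability is the Cauchy transform; see \cite{CD}. We prove the two facts that we need.

\begin{lemma}\label{lem7}
Let $K\subset\C$ be compact.
\begin{description}
\item[(a)] If $K$ is not removable for $\Lambda_*$ (respectively, for $\lambda_*$), then it carries a Zygmund charge (respectively, a smooth charge).
\item[(b)] If $K$ carries a Zygmund measure (respectively, a smooth measure), then it is not removable for $\Lambda_*$ (respectively, for $\lambda_*$).
\end{description}
\end{lemma}

\begin{proof}
To prove (a), let $f\in\Lambda_*$ be analytic off $K$ and not entire. Put $T(Q)=\int_{\partial Q}f\,dz$. This function is additive, is continuous under translations, and vanishes when $\overline Q\cap K=\emptyset$. By Morera's theorem it does not vanish identically.

Let $Q,Q'$ be consecutive squares of sidelength $h$. Pairing opposite sides, $T(Q')-T(Q)$ is a sum of two integrals over segments of length $h$. Up to unimodular factors, the integrands have the form
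\[
f(z+u+v)-f(z+u)-f(z+v)+f(z),\qquad|u|=|v|=h .
\]
This is the difference of two symmetric second differences centered at $z+(u+v)/2$. So it is $O(h)$, and it is $o(h)$ if $f\in\lambda_*$. The real or the imaginary part of $T$ is the required charge.

To prove (b), let $f=\mu*(\pi z)^{-1}$. This distribution is analytic off $K$, and $\bar\partial f=\mu\neq0$. We use the Littlewood--Paley description of the Zygmund class (\cite{Tr}, Section 2.5.7). Let $\Phi$ and $\Psi$ be the Schwartz functions of a dyadic resolution of unity, with $\widehat\Psi$ supported in an annulus, and write $\Psi_r(z)=r^{-2}\Psi(z/r)$. The description says that $f\in\Lambda_*$ if $f*\Phi$ is bounded and $\|f*\Psi_r\|_\infty=O(r)$ for $0<r\le1$. If the last bound is $o(r)$, then $f$ is the limit in $\Lambda_*$ of its smooth partial sums, and so $f\in\lambda_*$.

The function $f*\Phi$ is bounded because $\mu$ is finite. Also $f*\Psi_r=r\,\mu*\Theta_r$, where $\Theta=\Psi*(\pi z)^{-1}$ is a Schwartz function with integral zero. Hence it suffices to show that $\|\mu*\Theta_r\|_\infty\le C\rho_\mu(r)$.

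Fix a dyadic grid whose generation $k$ has sidelength $r2^{-k}$. Let $m_k$ be the step function given by the densities of $\mu$ on generation $k$. We have $|m_0(w)-m_0(z)|\le C\rho_\mu(r)(1+|w-z|/r)$, and $\int\Theta=0$. Therefore $|m_0*\Theta_r|\le C\rho_\mu(r)$. By \eqref{child}, the function $m_{k+1}-m_k$ is bounded by $2\rho_\mu(r)$, and it has mean zero on the squares of generation $k$. Therefore $|(m_{k+1}-m_k)*\Theta_r|\le C2^{-k}\rho_\mu(r)$. Summing in $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
If $K$ is not removable for one of the two classes, then Lemma \ref{lem7}(a), Proposition \ref{prop2} and Lemma \ref{lem7}(b) show that $\phi(K)$ is not removable for the same class. The same argument applies to $\phi^{-1}$. This proves (a).

For (b), take $K=E\times[0,1]$ and $\phi$ as in the proof of Theorem \ref{th2}. By Lemma \ref{lem7}(b), $K$ is not removable for $\lambda_*$. Let $f\in\Lambda_*$ be analytic off $\phi(K)=\varphi(E)\times[0,1]$. Given $\psi\in\mathcal C^\infty_c(\R)$, put
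\[
G(x)=\int_\R f(x+iy)\psi(y)\,dy-i\int_0^x\int_\R f(s+iy)\psi'(y)\,dy\,ds .
\]
The first term satisfies the Zygmund condition and the second is Lipschitz. In the sense of distributions,
\[
\langle G',\chi\rangle=2\,\langle\bar\partial f,\chi(x)\psi(y)\rangle\qquad\text{for all }\chi\in\mathcal C^\infty_c(\R).
\]
So $G$ is locally constant off $\varphi(E)$. By Proposition \ref{prop4}, applied to its real and imaginary parts, $G$ is constant. Thus $\bar\partial f$ annihilates all products $\chi(x)\psi(y)$, and so $\bar\partial f=0$. By Weyl's lemma $f$ is entire.
\end{proof}

\end{document}
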